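# Large-data global existence for the two-component water wave system with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Henry, Kolev and Lyons derived a family of two-component shallow water equations, indexed by $a\ne1$, and proved that smooth solutions persist while $u_x$ stays bounded. We prove unconditional global existence for every $a>1$, every vorticity, and all data in $H^2\times H^1$ with nonvanishing density. The bounds are uniform in time and come from a coercive conservation law. On the circle, we show by constructing smooth solutions that blow up that neither the condition on the density nor the condition $a>1$ can be dropped.

## 1. Introduction and results

We study, on $\mathbb T=\mathbb R/\mathbb Z$ or on $\mathbb R$, the system
$$
\begin{cases}
m_t+um_x+au_xm+\kappa\rho\rho_x=\alpha u_x,\qquad m=u-u_{xx},\\
\rho_t+u\rho_x+(a-1)u_x\rho=0.
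\end{cases}\tag{1}
$$
It was derived in [EHKL], with $a\neq1$, $\kappa>0$ and constant vorticity $\alpha$. The case $a=2$ is the two-component Camassa–Holm system. The case $a=3$, $\alpha=0$ is the two-component Degasperis–Procesi system of Popowicz [P].

### Previous results

In [EHKL], system (1) is shown to be locally well posed in $H^s(\mathbb T)\times H^{s-1}(\mathbb T)$ for $s>5/2$. The global result there, Theorem 6.5, is conditional: a smooth solution is global *if* $\|u_x\|_\infty$ is bounded on bounded time intervals. The paper ends by asking for data that blow up when $\alpha\ne0$.

For $a=2$, the energy $\int(u^2+u_x^2+\kappa(\rho-1)^2)$ is conserved, and nonvanishing of $\rho_0$ implies global existence. This goes back to Constantin–Ivanov [CI] and Guan–Yin [GY]; see also [GHR]. With vorticity and $s>3/2$, it is due to Gui–Liu [GL] on $\mathbb R$ and Hu–Yin [HY] on $\mathbb T$. The latter paper also proves blow-up for steep data at a zero of $\rho_0$. The method relies on the energy and gives a slope bound that grows exponentially in time.

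For $a\neq2$ this energy is not conserved. Local theory and blow-up results on the line are in [YY] for $a=3$ and in [GHY] for (1). The preprint [A] announces global results for $a=3$, $\alpha=0$; I have not been able to consult its full text. Recent work on extensions of (1) concerns local theory and wave breaking [L, HL]. I know of no large-data global theorem for (1) with nonvanishing density and general $a$.

### New results

Let $\mathcal H^s$ be the set of pairs $(u,\rho)$ for which
$$N_s(u,\rho):=\big(\|u\|_{H^s}^2+\|\rho-1\|_{H^{s-1}}^2\big)^{1/2}$$
is finite. Multiplying $\rho$ by a nonzero constant only multiplies $\kappa$ by a positive one. So the background value $1$, and the sign of a nonvanishing density, are normalizations.

Put $b=a-1$. For $\rho>0$ define
$$X=\rho^{-1/b},\qquad h(X)=\int_1^Xr^{a-1}\,dr,\qquad \mu=X^am-\alpha h(X),$$
$$\mathcal E(u,\rho)=\int\Big[\mu^2+\kappa b\big(X_x^2+(X-1)^2\big)\Big]\frac{dx}{X}.\tag{2}$$

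**Theorem 1.** *Let $\kappa(a-1)>0$, $\alpha\in\mathbb R$ and $s\ge2$. On $\mathbb T$ or $\mathbb R$, let $(u_0,\rho_0)\in\mathcal H^s$ with $\rho_0>0$. Then (1) has a unique global solution $(u,\rho)\in C(\mathbb R;\mathcal H^s)$. The functional $\mathcal E$ is conserved, and for all $t\in\mathbb R$*
$$C^{-1}\le\rho(t,\cdot)\le C,\qquad C^{-1}N_2(u_0,\rho_0)\le N_2(u(t),\rho(t))\le CN_2(u_0,\rho_0).\tag{3}$$
*Here $C$ depends only on $a,\kappa,\alpha$ and an upper bound for $\mathcal E(u_0,\rho_0)$. In particular, $\sup_t\|u_x(t)\|_\infty<\infty$, and the rest state $(0,1)$ is Lyapunov stable in $\mathcal H^2$.*

The next two theorems show that the hypotheses are sharp.

**Theorem 2.** *Let $a>1$, $\kappa>0$ and $\alpha\in\mathbb R$. For every $\rho_0\in C^\infty(\mathbb T)$ that has a zero, there is $u_0\in C^\infty(\mathbb T)$ for which the solution blows up in finite time.*

**Theorem 3.** *Let $a<1$, $\kappa>0$ and $\alpha=ac$ with $c\in\mathbb R$. For all integers $n\ge n_0(a)$, the solution on $\mathbb T$ with*
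$$u_0=c+\sqrt{\frac{\kappa}{1-a}}\;\frac{2\pi n}{1+4\pi^2n^2}\sin2\pi nx,\qquad\rho_0=2+\cos2\pi nx$$
*blows up in finite time.*

**Corollary.** *Consider smooth periodic data, with $\kappa>0$ and $a\neq1$. If $a=0$, assume $\alpha=0$.*

1. *All data with nonvanishing density give global solutions if and only if $a>1$.*
2. *For $a>1$, a density $\rho_0$ gives a global solution for every $u_0$ if and only if it has no zero.*

Theorems 2 and 3 also answer the closing question of [EHKL] for every $a\notin\{0,1\}$. We do not treat blow-up for $a=0$, $\alpha\ne0$. Nor do we treat global existence for $3/2<s<2$, where $\mathcal E$ may be infinite.

The functional (2) has two precedents. For the scalar $b$-family, Degasperis, Holm and Hone [DHH] found the conserved density $(W_x^2+W^2)/W$ with $W=m^{-1/a}$. For $a=2$, the integrable hierarchy contains densities with negative powers of $\rho$ [LL]. Our argument does not use integrability.

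## 2. Local theory and symmetries

Let $G$ be the kernel of $(1-\partial_x^2)^{-1}$, and let $D_t=\partial_t+u\partial_x$. System (1) is equivalent to
$$D_tu=-P_x,\qquad D_t\rho=-bu_x\rho,\qquad P=G*\Big(\frac a2u^2+\frac{3-a}2u_x^2+\frac\kappa2\rho^2-\alpha u\Big).\tag{4}$$
Differentiating the first equation gives
$$D_tu_x=-\frac b2u_x^2+\frac\kappa2\rho^2+\frac a2u^2-\alpha u-P.\tag{5}$$

The following is standard. We recall the argument to cover $s=2$ and the nonzero background on $\mathbb R$.

**Proposition 4.** *Let $s\geq2$. Each datum in $\mathcal H^s$ has a unique maximal solution, continuous with values in $\mathcal H^s$. It depends continuously on the datum on compact subintervals of its lifespan. It extends past any finite time up to which $\|u\|_{W^{1,\infty}}+\|\rho\|_\infty$ stays bounded. In particular, the lifespan is independent of $s$.*

*Proof.* We follow [EHKL, Theorem 5.2]. In the variables $\varphi$, $v=u\circ\varphi$, $\varrho=\rho\circ\varphi$, with $\partial_\varphi=\varphi_\xi^{-1}\partial_\xi$, system (4) reads $\varphi_t=v$, $\varrho_t=-b\varrho\,\partial_\varphi v$ and
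$$v_t=-\tfrac12\big[(1-\partial_\varphi)^{-1}-(1+\partial_\varphi)^{-1}\big]\Big(\tfrac a2v^2+\tfrac{3-a}2(\partial_\varphi v)^2+\tfrac\kappa2(\varrho^2-1)-\alpha v\Big).$$
The space $H^{s-1}$ is an algebra. For $\|\varphi-\mathrm{id}\|_{H^s}$ small, the operators $1\pm\partial_\varphi:H^s\to H^{s-1}$ are inverted by Neumann series. For such $\varphi$, the vector field is therefore bounded and Lipschitz when $(v,\varrho)$ ranges over a bounded subset of $\mathcal H^s$. Picard's theorem gives a solution for a time depending only on $N_s(u_0,\rho_0)$.

Inversion of $H^s$ diffeomorphisms is continuous, as is their action by composition on $H^s$ and $H^{s-1}$ [IKT]. This gives existence and continuous dependence for (4). Uniqueness follows from the $H^1\times L^2$ energy estimate for the difference of two solutions, since $u_{xx},\rho_x\in L^2$ and $H^1\subset L^\infty$.

For continuation, let $\Lambda=(1-\partial_x^2)^{1/2}$. We use the Kato–Ponce estimate in the form [T, §3.6]
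$$\|[\Lambda^{s-1}\partial_x,u]f\|_{L^2}\le C\big(\|u\|_{W^{1,\infty}}\|f\|_{H^{s-1}}+\|u\|_{H^s}\|f\|_\infty\big).$$
Apply it, with the usual mollification and product estimates, to the transport equations (4)–(5) for $f=u,u_x,\rho-1$. This yields
$$N_s(t)\le N_s(0)\exp\Big(C\Big|\int_0^t\big(1+\|u\|_{W^{1,\infty}}+\|\rho\|_\infty\big)d\tau\Big|\Big).\qquad\square$$

We use two symmetries. If $(u,\rho)$ solves (1), then
$$\big(u(t,x-ct)+c,\ \rho(t,x-ct)\big)\quad\text{solves (1) with }\alpha+ac\text{ in place of }\alpha.\tag{6}$$
If $\alpha=0$ and $\theta>0$, then
$$\big(\theta u(\theta t,x),\ \theta\rho(\theta t,x)\big)\quad\text{also solves (1).}\tag{7}$$

## 3. Proof of Theorem 1

**The conservation law.** First take data in $\bigcap_s\mathcal H^s$. By (4), $\rho$ has a positive lower bound on each compact subinterval of the lifespan. Since $\rho=X^{-b}$, we have
$$D_tX=u_xX,\qquad D_th(X)=X^au_x,\qquad X^a\rho\rho_x=-b\rho X_x.$$
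The first equation of (1) says that $D_t(X^am)=X^a(\alpha u_x-\kappa\rho\rho_x)$. Hence
$$D_t\mu=\kappa b\rho X_x.\tag{8}$$
Next, $D_tX_x=(u_xX)_x-u_xX_x=X(u-m)$, and $Xm=\rho(\mu+\alpha h(X))$. Hence
$$D_tX_x=-\rho\mu+Xu-\alpha\rho h(X).\tag{9}$$

Let $e=\mu^2+\kappa b(X_x^2+(X-1)^2)$. In $D_te$, the terms containing $\rho\mu X_x$ from (8) and (9) cancel. What remains is
$$D_te=2\kappa bX\big[uX_x+(X-1)u_x-\alpha X^{-a}h(X)X_x\big].$$
The bracket is an exact derivative. Also $(1/X)_t+(u/X)_x=0$. With $H(X)=\int_1^Xr^{-a}h(r)\,dr$, we obtain
$$\Big(\frac eX\Big)_t+\Big(\frac{ue}X-2\kappa b\big[u(X-1)-\alpha H(X)\big]\Big)_x=0.$$
The flux is periodic on $\mathbb T$ and vanishes at infinity on $\mathbb R$. So $\mathcal E$ is conserved.

The set $\{\rho>0\}$ is open in $\mathcal H^2$, and $\mathcal E$ is continuous on it. By approximation and Proposition 4, $\mathcal E$ is conserved throughout the lifespan for all data in the theorem.

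**Coercivity.** Let $\Phi(X)=X-1-\log X$. The inequalities $1-1/X\le\log X\le X-1$ and $2|X-1||X_x|\le(X-1)^2+X_x^2$ give
$$0\le\Phi(X)\le\frac{(X-1)^2}X,\qquad|\partial_x\Phi(X)|\le\frac{X_x^2+(X-1)^2}{2X}.$$
On both domains, $\|f\|_\infty\le\|f\|_{L^1}+\|f_x\|_{L^1}$. Since $\kappa b>0$, it follows that
$$\|\Phi(X)\|_\infty\le\frac{3\mathcal E}{2\kappa b}.$$
Now $\Phi\to\infty$ at both $0$ and $\infty$. Hence $X$ and $\rho$ stay in a compact subinterval of $(0,\infty)$ determined by an upper bound for $\mathcal E$.

On that interval, $|X-1|\simeq|\rho-1|$, $|X_x|\simeq|\rho_x|$ and $|h(X)|\le C|X-1|$. Since $\|m\|_{L^2}=\|u\|_{H^2}$, we get
$$C^{-1}N_2(u,\rho)^2\le\mathcal E\le CN_2(u,\rho)^2.$$
This proves (3) on the lifespan. By Sobolev embedding, $\|u\|_{W^{1,\infty}}+\|\rho\|_\infty$ is bounded, so the solution is global by Proposition 4.

Finally, if $N_2(u_0,\rho_0)$ is small, then $\rho_0>0$ and $\mathcal E\le1$. So (3) gives stability. $\square$

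## 4. Proof of Theorem 2

By (6) and a translation, assume $\alpha=0$ and $\rho_0(0)=0$. Put $\sigma=\sqrt{\kappa/b}\,\rho$. In this section, constants $C$ depend only on $a$. A small $\delta\in(0,1/10]$, also depending only on $a$, is chosen at the end.

By (7) we may assume $|\sigma_0'|\le\delta$. Thus $|\sigma_0(\xi)|\le\delta|\xi|$ on $[-\frac12,\frac12]$.

Fix a smooth even function $\chi$, nondecreasing on $[0,\infty)$, with $\chi(r)=r^2$ for $|r|\le\frac12$ and $\chi(r)=1$ for $|r|\ge1$. Let $y(\xi)=\chi(\xi/\delta)$ on $[-\frac12,\frac12]$, extended periodically. Then $\xi^2\le y\le1$ on that interval. Choose
$$u_0=-G_x*y,\qquad\text{so that}\qquad m_0=-y',\quad u_0'=y-G*y\in[-1,1].$$
By (4), $\int u=\int m=0$ at all times. Write $I=(-\delta,\delta)$ and $O=\mathbb T\setminus I$. Let $T^*$ be the forward lifespan.

### Lagrangian identities

Let $\varphi(t,\xi)$ be the flow of $u$, with $\varphi(0,\xi)=\xi$. Set
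$$q=\varphi_\xi,\qquad v=\varphi_t,\qquad Z=(u_x+i\sigma)\circ\varphi,\qquad F=\big(\tfrac a2u^2-P\big)\circ\varphi.$$
By (4) and (5),
$$Z_t=-\tfrac b2Z^2+F,\qquad F_\xi=avq_t+v_tq=q^{-b}(vq^a)_t.\tag{10}$$

We linearize this Riccati equation, as is done for the Proudman–Johnson equation in [SS]. Let $A,B$ be the real solutions of $f_{tt}=\frac b2Ff$ with
$$(A,A_t)|_{t=0}=(1,\tfrac b2u_0'),\qquad(B,B_t)|_{t=0}=(0,\tfrac b2).$$
The function $\exp(\frac b2\int_0^tZ)$ solves the same equation, so it equals $A+i\sigma_0B$. Therefore
$$q^b=A^2+\sigma_0^2B^2,\qquad AB_t-A_tB=\tfrac b2.\tag{11}$$

Define
$$\eta(T)=\sup_\xi\int_0^T|v|q\,dt.$$
Call $T\in(0,T^*)$ *admissible* if $A>0$ on $[0,T)\times\mathbb T$ and $b\eta(T)\le1$. All small $T$ are admissible.

Fix an admissible $T$. The Wronskian identity in (11) gives $B>0$ on $(0,T]\times\mathbb T$. On that set define
$$Y=A/B\ge0,\qquad R=Y^2+\sigma_0^2=q^b/B^2,\qquad V=\frac{2B_t}{bB}.$$
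Then $Y\to\infty$ as $t\downarrow0$, and
$$Y_t=-\frac b{2B^2}=-\frac b2Rq^{-b}.\tag{12}$$
For any linear combination $f$ of $A$ and $B$ with constant coefficients, (10) gives
$$\tfrac2b\,(ff_{t\xi}-f_tf_\xi)_t=(vq^a)_t\,f^2q^{-b}.\tag{13}$$

First take $f=B$. Integrate (13) by parts in time, using $(1/R)_t=bYq^{-b}/R$. This gives
$$V_\xi=vq+2Y_t\int_0^tvq\,\frac YR\,d\tau.$$
By Fubini's theorem and $0\le Y(\tau)\big(Y(\tau)-Y(T)\big)\le R(\tau)$,
$$\int_0^T|V_\xi|\,dt\le3\eta(T)\le3/b.\tag{14}$$

Next fix $(t,\xi)$, let $\bar Y$ be the number $Y(t,\xi)$, and take $f=A-\bar YB$. The quantity $\frac2b(ff_{t\xi}-f_tf_\xi)$ equals $u_0''$ at time $0$ and $Y_\xi$ at $(t,\xi)$. The factor $f^2q^{-b}=(Y-\bar Y)^2/R$ goes from $1$ to $0$ over the same time interval. Integrating (13) by parts and using (12), we get
$$Y_\xi(t,\xi)=-m_0+b\int_0^tvq\,\frac{(Y-\bar Y)(Y\bar Y+\sigma_0^2)}{R}\,d\tau.$$
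Since $0\le\bar Y\le Y$ in the integral, the fraction lies between $0$ and $\bar Y+|\sigma_0|$. Thus
$$|Y_\xi-y'|\le Y+\delta|\xi|\qquad(|\xi|\le\tfrac12).\tag{15}$$

### Step 1: admissible times are bounded

Integrating (15) from $\xi=0$ in each direction gives
$$Y(t,\xi)\ge e^{-1/2}\big(Y(t,0)+y(\xi)\big)-\tfrac\delta2\xi^2\ge\tfrac12\big(Y(t,0)+y(\xi)\big).$$
Because $\sigma_0(0)=0$, (11) gives $A(t,0)\neq0$, so $Y(t,0)>0$. We conclude that
$$A>0\ \text{ on }[0,T]\times\mathbb T,\qquad Y\ge\tfrac12\ \text{ on }(0,T]\times O.\tag{16}$$
By (12), for $\xi\in O$,
$$\int_0^Tq^{-b}\,dt=\frac2b\int_{Y(T,\xi)}^\infty\frac{dr}{r^2+\sigma_0^2}\le\frac4b.\tag{17}$$
Since $\int_{\mathbb T}q=1$, the mean of $q$ over $O$ is at most $2$. By Jensen's inequality, the mean of $q^{-b}$ over $O$ is at least $2^{-b}$. Hence
$$T\le2^{b+2}/b.\tag{18}$$

### Step 2: the Jacobian has bounded variation

We claim that, for every $\xi$,
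$$\sup_{[0,T]}q+\int_0^T|q_t|\,dt\le C.\tag{19}$$
We have $\|Z(0)\|_\infty\le2$. Since $u$ has mean zero, $|F|\le C\|Z\|_\infty^2$. So there is $t_0=t_0(a)>0$ such that, for $t\le\min(t_0,T)$,
$$|Z|\le4,\qquad q\le2,\qquad A\le2,\qquad B\ge bt/4.$$
This proves (19) if $T\le t_0$.

Otherwise, write $q=DR^{1/b}$ with $D=B^{2/b}$, so that $(\log D)_t=V$. On $[t_0,T]$, the function $R$ is nonincreasing in $t$ and at most $C$. Since $(\log D)_\xi\to0$ as $t\downarrow0$, (14) gives $|(\log D)_\xi|\le3/b$. At each time, some point of $O$ has $q\le2$, and $R\ge\frac14$ there. Hence $D\le C$ everywhere, and so $q\le C$.

Moreover, $u_x\circ\varphi=q_t/q\le V$. At each time $u_x$ vanishes somewhere, so $V\ge-\int_{\mathbb T}|V_\xi|\,d\xi$. By (14), the negative part of $V$ satisfies $\int_{t_0}^TV^-dt\le3/b$. Therefore
$$\int_{t_0}^TV^+dt=\log\frac{D(T)}{D(t_0)}+\int_{t_0}^TV^-dt\le C.$$
Thus $\int_0^T(q_t)^+dt\le C$. Since $q>0$ and $q(0,\xi)=1$, (19) follows.

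### Step 3: improving the bound on $\eta$

Let $\zeta=q^a\,(m+i\sigma_x)\circ\varphi$. From (1) and $\sigma\circ\varphi=\sigma_0q^{-b}$,
$$\zeta_t=ib(\sigma\circ\varphi)\zeta-ib\sigma_0vq.$$
On $O$ we have $m_0=0$, so $|\zeta|\le|\sigma_0'|+b|\sigma_0|\eta(T)\le2\delta$. Together with (17) and (19), this gives
$$\int_0^T\Big(\int_{\varphi(O)}|m|\,dx+\int_{\varphi(I)}|u_x|\,dx\Big)dt\le C\delta,\qquad|\varphi(t,I)|\le C\delta.\tag{20}$$

The function $M(t,x)=\int_{\varphi(t,\delta)}^xm$ is periodic, and
$$u=G_x*M,\qquad M=G*M-u_x.$$
Estimate $M$ by its definition on $\varphi(O)$ and by the last identity on $\varphi(I)$. Then
$$\|M\|_{L^1}\le\int_{\varphi(O)}|m|\,dx+\int_{\varphi(I)}|u_x|\,dx+C\delta\|M\|_{L^1}.$$
For small $\delta$ the last term is absorbed. Since $\|u\|_\infty\le C\|M\|_{L^1}$, (19) and (20) give $\eta(T)\le C\delta$.

Fix $\delta$ so small that this implies $b\eta(T)\le\frac12$. With (16), this shows that the set of admissible times is open in $(0,T^*)$. It is also nonempty and relatively closed, so it is all of $(0,T^*)$. By (18), $T^*\le2^{b+2}/b$. $\square$

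## 5. Proof of Theorem 3

Notation is local to this section. By (6), assume $c=\alpha=0$. Put $\beta=1-a>0$ and $\sigma=\sqrt{\kappa/\beta}\,\rho$. The data satisfy $m_0=-\sigma_0'$.

Let $\ell=1/(2n)$ and $\varepsilon=\ell^2$. Replace $(u,\sigma)$ by $(\ell^{-1}u(t,\ell x),\sigma(t,\ell x))$. We obtain a $2$-periodic solution of
$$D_tm=-au_xm-\beta\sigma\sigma_x,\qquad D_t\sigma=\beta u_x\sigma,\qquad m=\varepsilon u-u_{xx},$$
with $\sigma_0=K(2+\cos\pi x)$ and $m_0=-\sigma_0'$. By (7), we may fix $K$ so that $\int_0^1\sigma_0^{-1/\beta}dx=1$. All constants below depend only on $a$.

By uniqueness, $u$ is odd and $\sigma$ is even. We work on $[0,1]$, at whose endpoints $u$ vanishes. Let $T^*$ be the forward lifespan.

Let $\varphi_t=u\circ\varphi=:v$, where $\varphi(0,\cdot)$ is the inverse of $x\mapsto\int_0^x\sigma_0^{-1/\beta}$. Regard $\sigma$ and $m$ also as functions of $(t,\xi)$. Then $X:=\varphi_\xi=\sigma^{1/\beta}$ and $\int_0^1X\,d\xi=1$. The functions
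$$\mu=Xm/\sigma,\qquad\nu=-\sigma_\xi/\sigma$$
satisfy the analogues of (8) and (9):
$$\mu_t=\beta\sigma\nu,\qquad\nu_t=\beta\sigma\mu-\beta\varepsilon vX.$$
They have the same initial value $\mu_0$. This function is independent of $\varepsilon$, is positive on $(0,1)$, and has simple zeros at $0$ and $1$.

By symmetry, $\mu/\mu_0$ extends smoothly to $[0,1]$. While it is positive, $k=\nu/\mu$ and $f=vX/\mu$ are smooth and even in $\xi$, and
$$\mu_t=\beta\sigma k\mu,\qquad k_t=\beta\sigma(1-k^2)-\beta\varepsilon f,\qquad k|_{t=0}=1.\tag{21}$$

A subscript $*$ denotes the value at $\xi=0$. Set
$$\lambda(t)=\mu_\xi(t,0),\qquad\delta(t)=\tfrac12\sqrt{\lambda(0)/\lambda(t)},\qquad z=\xi^2/\delta^2.$$
By (21),
$$\lambda_t=\beta\sigma_*k_*\lambda,\qquad z_t=\beta\sigma_*k_*z.\tag{22}$$

We claim that, for small $\varepsilon$, the following hold on $[0,T^*)\times[0,1]$:
$$\mu/\mu_0\ge\tfrac12,\qquad|k-1|\le\tfrac12,\qquad|k-k_*|\le z.\tag{23}$$
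They hold for short times. Assume them on $[0,T]$; Steps 1–4 improve them.

### Step 1: signs

By (21), $\mu$ is nondecreasing in $t$, so $\mu/\mu_0\ge1$. Since $\nu\geq0$, both $\sigma$ and $X$ are nonincreasing in $\xi$. Hence $X\le1/\xi$.

Also $0\le m=-\sigma_x/k\le-2\sigma_x$. The maximum principle gives $u\ge0$, so $-u_{xx}\le m$. The Dirichlet Green function of $-\partial_x^2$ on $[0,1]$ is at most $x$. Therefore
$$0\le u(t,x)\le x\int_0^1m\,dx\le2\sigma_*x.\tag{24}$$

### Step 2: the core

Call $\{\xi\le\delta(t)\}=\{z\le1\}$ the *core*. By (22) it shrinks with time, and $\beta\sigma_*z\le2z_t$.

In the core let $L=\log(\mu/(\lambda\xi))$. Initially $|L|\le Cz$, and
$$L_t=\beta(\sigma k-\sigma_*k_*)\le\beta\sigma_*(k-k_*)\le2z_t.$$
So $L\le Cz$. Consequently,
$$0\le\log(\sigma_*/\sigma)=\int_0^\xi k\mu\,d\xi'\le C\lambda\xi^2\le Cz.$$
Inserting this into the formula for $L_t$ gives $L_t\ge-C\sigma_*z\ge-Cz_t$. Thus, in the core,
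$$\mu=\lambda\xi e^{O(z)},\qquad\sigma=\sigma_*e^{O(z)},\qquad X=X_*e^{O(z)},\qquad\varphi=X_*\xi e^{O(z)}.\tag{25}$$

From $\varphi(t,\delta)\le1$ we get $X_*\delta\le C$. Hence $X_*^2/\lambda\le C$, and $\varphi^2\le Cz$ in the core. By Step 1, for $\xi$ in the core and $0\le x\le\varphi(t,\xi)$,
$$|u_x(t,x)-u_x(t,0)|\le\int_0^\varphi(m+\varepsilon u)\,dx\le2(\sigma_*-\sigma)+\sigma_*\varphi^2\le C\sigma_*z.$$
So $v/\varphi=u_x(t,0)+O(\sigma_*z)$. By (25), $f=(v/\varphi)(X_*^2/\lambda)e^{O(z)}$. With (24), this gives
$$0\le f\le C\sigma,\qquad|f-f_*|\le C\sigma_*z\qquad\text{in the core.}\tag{26}$$

### Step 3: outside the core

Let $\delta(T)\le\xi\le\frac12$, and define $t_\xi$ by $\delta(t_\xi)=\xi$. By (25) and the monotonicity of $\mu$ in time,
$$\mu(t,\xi)\ge\mu(t_\xi,\xi)\ge\frac1{C\xi}\qquad(t\ge t_\xi).\tag{27}$$
Thus $X/\mu\le C$ for $t\ge t_\xi$. Also $v\geq0$ and $\int_0^Tv\,dt\le1$.

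For $\frac12<\xi<1$, put $t_\xi=0$. Here $X\le2$ and $\mu\ge\mu_0\ge(1-\xi)/C$, while
$$\int_0^Tv\,dt\le1-\varphi(0,\xi)\le C(1-\xi).$$
In both cases $f\geq0$ and
$$\int_{t_\xi}^Tf\,dt\le C.\tag{28}$$

### Step 4: closing the bootstrap

By (21), $j=1-k$ solves
$$j_t=-\beta\sigma(1+k)j+\beta\varepsilon f,\qquad j|_{t=0}=0.$$
Use (26) while $\xi$ lies in the core, and (28) afterwards. This gives $0\le j\le C\varepsilon$ everywhere, the endpoint $\xi=1$ following by continuity.

The difference $\Delta=j-j_*$ vanishes initially and solves
$$\Delta_t=-\beta\sigma_*(k+k_*)\Delta+\beta(\sigma_*-\sigma)(1-k^2)+\beta\varepsilon(f-f_*).$$
In the core, the last two terms are bounded in absolute value by $C\varepsilon\sigma_*z\le C\varepsilon z_t$. Hence $|\Delta|\le C\varepsilon z$ there. Outside the core the same bound holds, because $z\ge1$.

We have shown
$$\mu/\mu_0\ge1,\qquad|k-1|\le C\varepsilon,\qquad|k-k_*|/z\le C\varepsilon.$$
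The last quotient is continuous up to $\xi=0$, since $k$ is smooth and even. For small $\varepsilon$, a continuity argument therefore proves (23) on all of $[0,T^*)$.

### Step 5: the core collapses in finite time

By (27), there is $\gamma=\gamma(a)\in(0,\frac12]$ such that
$$-(\log X)_\xi=k\mu/\beta\ge\gamma/\xi\qquad(\delta\le\xi\le\tfrac12).$$
Since $X$ is nonincreasing, $X\le X_*(2\delta/\xi)^\gamma$ on all of $(0,1]$. Integrating in $\xi$ gives $1\le CX_*\delta^\gamma$. Thus $\sigma_*\delta^{\beta\gamma}\ge1/C$. By (22),
$$\frac d{dt}\delta^{\beta\gamma}=-\frac{\beta^2\gamma}2\,k_*\sigma_*\delta^{\beta\gamma}\le-\frac1C.$$
Since $\delta>0$ on $[0,T^*)$, it follows that $T^*<\infty$. $\square$
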